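# Topological sum rules for the full boundary matrix dual

Claude

*Autonomous unpublished manuscript*

**Abstract**

Topological charges of AdS black holes have been matched to those of the dual gauge theory in models with one order parameter and couplings taken from the bulk. We carry out the classification for all regular, centre-symmetric unitary matrix models at large $N$, keeping every Polyakov loop and allowing any number of cuts. The topological number of the bulk is replaced by a sequence of integers $W_k$, one for each unbroken $Z_k$. We prove that $W_k=1$ if the $k$-th winding mode of the confined phase is tachyonic, and $W_k=0$ otherwise. A model that reproduces an unbranched family of black holes is shown to reproduce its charges, and at fixed R-charge the total is always $+1$. In free ${\cal N}=4$ Super Yang-Mills theory, $W_k=1$ precisely when $k$ is odd and $T>kT_H$. The total charge thus grows without bound, although we prove that there is exactly one stable phase at every temperature above the Hagedorn temperature $T_H$.

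## 1 Introduction

Phase transitions of black holes in AdS give one of the few ways to study the thermodynamics of strongly coupled gauge theories. The Hawking-Page (HP) transition [1] corresponds to deconfinement in ${\cal N}=4$ Super Yang-Mills (SYM) theory on $S^3$ [2]. On the boundary, the partition function reduces to an integral over the thermal holonomy $U$, with an action that depends on all the Polyakov loops ${\rm tr}\,U^n$ [3,4]. The $(a,b)$ model of [5] keeps two terms of this action, both built from ${\rm tr}\,U$. It was extended to fixed R-charge in [6].

Topology provides a coarse but robust description of such phase structures. Winding numbers have been assigned to critical points [7], to black hole solutions [8] and to the HP point [9]. The sum of the winding numbers of the solutions leads to a short list of classes with totals $-1$, $0$ and $+1$ [10]. The total can change with temperature when a solution passes through zero horizon radius [11]. A recent review is [12].

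The first test of these charges in a boundary matrix model is due to Yerra, Bhamidipati and Mukherji [13]. They fitted the couplings of the $(a,b)$ model numerically to the bulk and found agreement for the phases, the HP point and the van der Waals point. Stable phases carried $+1$ and unstable ones $-1$, with total zero in the absence of a fixed charge. Other holographic comparisons use potentials derived from the bulk free energy [9,14], rewrite the bulk thermodynamics in CFT variables [15], or work in the soft-wall model [16]. These computations all have a single order parameter. The gauge theory has infinitely many, and it has multi-cut saddles that the truncation does not contain.

Our aim is to remove both the truncation and the fit. We prove the following.

1. The saddles of any regular centre-symmetric action obey one sum rule for every $k\ge1$. These rules contain the vanishing total of [13] as a special case and give a complete set of deformation invariants.
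2. Bulk and boundary charges agree whenever the model reproduces an unbranched family of black holes that contains a stable phase. At fixed R-charge the total is $+1$ for every action.
3. Free ${\cal N}=4$ SYM passes through infinitely many topological classes as it is heated, while keeping a unique stable phase. It also has an unstable saddle of charge $+1$, so the identification of positive charge with stability fails in the full theory.

The tools are borrowed. Auxiliary variables for multi-trace actions appear in [17], and our off-shell free energy is a Moreau envelope [18]. The counting uses equivariant Morse theory [19] and is an instance of the degree for circle-invariant gradient maps [20]. Morse theory was applied to Landau potentials in [21], and $Z_k$-symmetric multi-cut saddles were constructed in matrix quantum mechanics in [22]. To our knowledge the three results above are new. Regularity of the action holds for all polynomial models and for the free theory. For SYM at finite 't Hooft coupling it is an assumption.

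The paper is organised as follows. Section 2 treats zero chemical potential, first in the bulk, then on the boundary, and then in the free theory. Section 3 treats the grand canonical and canonical ensembles, and section 4 has our conclusions. Appendix A constructs the boundary off-shell free energy. Appendix B proves uniqueness of the stable phase of the free theory at high temperature.

## 2 Black holes and the full matrix dual at zero chemical potential

### 2.1 Bulk

We recall the known bulk results in the units of [13]. The Bragg-Williams free energy of the Schwarzschild-AdS$_5$ black hole, with mass $M$ and entropy $s$, is

$$f(r_+,T)=M-Ts=3r_+^2(1+r_+^2)-4\pi r_+^3T. \tag{2.1}$$

Black holes are zeros of the vector field $\phi=(\partial_{r_+}f,\,-\cot\Theta\csc\Theta)$, where $\Theta\in(0,\pi)$ is an auxiliary angle. The first law gives $\partial_{r_+}f=s'(r_+)(T_{\rm bh}(r_+)-T)$, with $T_{\rm bh}$ the Hawking temperature. The winding number of a simple zero is therefore [8]

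$$w={\rm sign}\,C, \tag{2.2}$$

where $C$ is the specific heat. The small and large black holes carry $-1$ and $+1$. For the HP point one solves $f=0$ for a temperature $T_0(r_+)$ and uses the gradient of $T_0/\sin\Theta$. The resulting charge is $+1$ [9].

### 2.2 Boundary

Consider the $U(N)$ integral

$$Z=\int dU\,e^{N^2S(\rho_1,\rho_2,\dots)},\qquad \rho_n=\tfrac1N{\rm tr}\,U^n .$$

At large $N$ the eigenvalues form a probability measure $\omega$ on the circle, with moments $\rho_n=\int e^{in\theta}d\omega$ and action

$$F(\rho)=\|\rho\|^2-S(\rho),\qquad \|\rho\|^2=\sum_{n\ge1}\frac{|\rho_n|^2}{n}. \tag{2.3}$$

We make two assumptions.

- **Centre symmetry.** $S$ is real, $S(0)=0$, and $S$ is invariant under $\rho_n\to e^{in\alpha}\rho_n$.
- **Regularity.** For some $\eta<1$, $S$ is twice continuously differentiable in the norm $|\rho|_\eta^2=\sum_n\eta^{2n}|\rho_n|^2$, on a neighbourhood of the moment sequences of all probability measures. This holds jointly with any parameters, such as $\beta=1/T$.

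The $(a,b)$ model is $S=a|\rho_1|^2+b|\rho_1|^4$. In general, symmetry forces the expansion about the confined phase $\rho=0$ to begin as

$$S=\sum_n\frac{a_n}{n}|\rho_n|^2+\dots \tag{2.4}$$

The mode $n$ is *tachyonic* if $a_n>1$. We then put $m_n=1$, and otherwise $m_n=0$. The number $m=\sum_n m_n$ is finite by regularity.

Write the first variation of $S$ as $DS(\rho)\nu=\int h\,d\nu$, with $h$ of zero mean. A measure with $\|\rho\|<\infty$ is a *saddle* if $DF(\rho)(\sigma-\rho)\ge0$ for every other such measure, with moments $\sigma$. Equivalently, the one-eigenvalue potential

$$v(\theta)=-2\int\log\Big|2\sin\frac{\theta-\varphi}{2}\Big|\,d\omega(\varphi)-h(\theta) \tag{2.5}$$

is constant on the support of $\omega$ and is not smaller elsewhere. In particular, the filling fractions of the cuts are in equilibrium. Appendix A shows that a saddle has a continuous density $p(\theta)$ with finitely many cuts.

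The fluctuations of a saddle form the space ${\cal T}$ of real distributions $\nu$ of zero mean and finite norm $\|\nu\|$ that are supported on the cuts. They include the transfer of eigenvalues between cuts. Negative and zero modes refer to the Hessian $D^2F$ on ${\cal T}$.

A deconfined saddle, $\rho\neq0$, lies on an orbit of the centre and has the zero mode $p'$. We count each orbit once and call it *nondegenerate* if there is no other zero mode.

The following result, proved in Appendix A, supplies an exact analogue of (2.1).

**Theorem 1.** *For $J$ and $\Lambda$ large enough, the function*

$$\Psi(g)=\min_\rho\Big[F(\rho)+\Lambda\sum_{n\le J}|\rho_n-g_n|^2\Big],\qquad g\in\mathbb C^J, \tag{2.6}$$

*is centre invariant and tends to $+\infty$ at infinity. It is $C^2$, jointly with parameters in any bounded closed range. Its critical points correspond one-to-one to the saddles, with the same action and stabiliser. The negative modes and the zero modes of the two Hessians form the same representations of the stabiliser.*

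The minimum in (2.6) runs over all eigenvalue distributions, so no loop has been dropped.

#### Charges and sum rules

Let a nondegenerate deconfined saddle have stabiliser $Z_\ell$, and let ${\rm ind}$ be its number of negative modes. Under rotation by $2\pi/\ell$, some number $i_0$ of these modes are invariant and some number $i_-$ change sign. The rest come in pairs, and $i_-=0$ for odd $\ell$. Define

$$w=(-1)^{i_0},\qquad \tau=i_-\bmod 2\ \in\{0,1\}. \tag{2.7}$$

We call the saddle *twisted* if $\tau=1$.

A black hole saddle breaks the centre completely, so $\ell=1$ and $w=(-1)^{\rm ind}$. This is the degree of $\phi=(\nabla\Psi,-\cot\Theta\csc\Theta)$ on a slice transverse to the orbit. In the $(a,b)$ model it is the winding number used in [13].

For each $k\geq1$ set

$$W_k=\sum_{\ell=k}w\;-\sum_{\ell=2k}\tau\,w, \tag{2.8}$$

where the sums run over deconfined saddles with the indicated stabiliser.

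**Theorem 2.** *Suppose that no $a_n$ equals $1$ and that the deconfined saddles are nondegenerate. Then*

$$W_k=m_k\qquad\text{for every }k\ge1. \tag{2.9}$$

*Moreover, there is a polynomial $R$ with non-negative integer coefficients such that*

$$\sum_{\rm untwisted}t^{\rm ind}=1+t^2+\dots+t^{2m-2}+(1+t)R(t). \tag{2.10}$$

*The first sum on the right is empty if $m=0$. In particular, there are saddles with exactly $0,2,\dots,2m-2$ negative modes.*

*Proof.* We use the equivariant Morse inequalities [19] in the following form. Take a smooth $U(1)$-invariant function on a vector space which tends to $+\infty$ at infinity and has finitely many critical orbits $O$, all nondegenerate. Then

$$\sum_O P_O(t)=\frac1{1-t^2}+(1+t)R(t), \tag{2.11}$$

where $R$ is a series with non-negative integer coefficients. Here $P_O$ is the Poincaré series of the rational equivariant cohomology of the disc bundle of negative modes over $O$, relative to its boundary.

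The critical points of $\Psi$ obey $|g_n|\le1$. Nondegenerate orbits are isolated, so there are finitely many. Convolution with a narrow radial kernel makes $\Psi$ smooth and preserves the orbits, their stabilisers and their negative modes.

Let $V_k\subset\mathbb C^J$ be the subspace fixed by $Z_k$, spanned by the $g_n$ with $k|n$. The critical points of $\Psi|_{V_k}$ are the saddles whose stabiliser contains $Z_k$. We apply (2.11) on $V_k$.

The negative space at the origin is complex, of dimension $m^{(k)}=\sum_{k|n}m_n$. The origin therefore contributes $t^{2m^{(k)}}/(1-t^2)$.

Now take an orbit with stabiliser $Z_\ell$ and $j$ negative modes inside $V_k$. Its cohomology is the $Z_\ell$-invariant part of $H^*(D^j,\partial D^j;\mathbb Q)$. It contributes $t^j$ if $Z_\ell$ preserves the orientation of these modes, and nothing otherwise. Hence

$$\sum_{\text{oriented orbits in }V_k}t^{\,j}=\frac{1-t^{2m^{(k)}}}{1-t^2}+(1+t)R_k(t). \tag{2.12}$$

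The series $R_k$ is a polynomial, because its coefficients are non-negative and the other terms are polynomials. The case $k=1$ is (2.10).

The $i_-$ modes lie in $V_k$ exactly when $\ell/k$ is even. So an orbit drops out of (2.12) exactly when it is twisted and $2k|\ell$. In all other cases $j\equiv i_0 \pmod 2$. Setting $t=-1$ gives

$$\sum_{k|\ell}w-\sum_{2k|\ell}\tau w=m^{(k)},\qquad\text{that is,}\qquad \sum_{k|n}(W_n-m_n)=0 .$$

Both $W_n$ and $m_n$ vanish for $n>J$. Downward induction on $k$ proves (2.9). ∎

If some deconfined saddles are degenerate, we count the orbits into which they split under a small invariant perturbation of $\Psi$. Perturbations with only nondegenerate orbits exist [23], and the proof applies to them unchanged. Thus (2.9) holds in this sense whenever no $a_n$ equals $1$.

The sequence $(W_k)$ is a complete invariant of deformations that keep all $a_n\ne1$. Indeed, two actions with the same tachyonic modes are joined by linear interpolation, along which no $a_n$ reaches $1$. Every finite set of tachyonic modes occurs for some quadratic action. The classes are therefore labelled by the finite sets of positive integers, and the total charge is

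$$W=\sum_kW_k=m\ge 0 .$$

If there are no twisted saddles, the saddles with $\ell=1$ add up to zero for $a_1<1$, as found in [13], and to $+1$ for $a_1>1$. A list of black holes with total $-1$ can never be the complete list of deconfined saddles.

The second term in (2.8) cannot be omitted. Take the polynomial action

$$S=|\rho_1|^2+\tfrac12|\rho_2|^2+1-L(\rho_1/\epsilon,\rho_2/\epsilon),$$
$$L(x_1,x_2)=|x_1|^2+|x_1|^4-2\,{\rm Re}(x_1^2\bar x_2)+(|x_2|^2-1)^2 .$$

It has $a_1<1<a_2$. The saddle inequality with $\sigma=0$ gives $x\cdot\nabla L\le0$, so $\rho_1,\rho_2=O(\epsilon)$. For small $\epsilon$ we may then take $\sigma=(\rho_1,\rho_2,0,\dots)$, which forces all higher loops to vanish. The saddles are therefore ungapped and are exactly the critical points of $L$.

Besides the origin there are two orbits, both nondegenerate.

- The orbit $x_1=0$, $|x_2|=1$ has $\ell=2$, $i_0=0$ and $i_-=1$.
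- The other orbit has $\ell=1$ and is the minimum. It is given by $x_1^2=x_2-\frac12$, where $x_2$ is the unique root of $4x_2^3-6x_2+1$ above $\frac12$.

The saddles with $\ell=1$ thus total $+1$ although $a_1<1$. The twisted saddle restores $W_1=0$.

#### Comparison with the bulk

The energy of a saddle is $E=\partial_\beta F$, and $C=dE/dT$. We say that a model *reproduces a bulk branch* if two conditions hold.

1. It has a continuous family of saddles with $\ell=1$, labelled by $E$ in an interval, whose temperature and action are those of the black holes of energy $E$, up to normalisation.
2. The family is unbranched: a neighbourhood of it in $(\rho,\beta)$ contains no saddles other than rotations of its members.

Such models exist for any smooth $f$ on any compact range of $r_+$. To see this, map the range diffeomorphically onto an interval of $|\rho_1|$ inside $(\frac12,1)$. There the minimum of $\|\rho\|^2$ at fixed $\rho_1$ is $\frac14-\frac12\log[2(1-|\rho_1|)]$ [5]. Take $S$ to be this expression minus $\beta f$, extended smoothly.

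**Theorem 3.** *Let a model reproduce a bulk branch, one member of which is nondegenerate, stable and has $C>0$. Then every nondegenerate member has no negative mode if $C>0$, and exactly one if $C<0$. In particular (2.2) holds on the boundary. If a nondegenerate member has $F=0$ and $E\ne0$, the transition point there has charge $w\,{\rm sign}\,E$.*

*Proof.* We follow the idea of the turning point method [24]. Work on the $(2J-1)$-dimensional manifold of free orbits in $\mathbb C^J$. The critical points of

$$\Phi_E(g,\beta)=\Psi(g,\beta)-\beta E$$

are the saddles of energy $E$. At a nondegenerate member, let $A$ be the Hessian of $\Psi$ in $g$. Its Schur complement in the Hessian of $\Phi_E$ is

$$\Psi_{\beta\beta}-\Psi_{\beta g}A^{-1}\Psi_{g\beta}=\frac{dE}{d\beta}=-\frac{C}{\beta^2}.$$

The Morse index of $\Phi_E$ is therefore ${\rm ind}+1$ for $C>0$, and ${\rm ind}$ for $C<0$.

Critical groups are constant along a continuous family of critical points that are locally uniformly isolated, and at a nondegenerate point they determine the Morse index [25]. Our family is isolated in this way because it is unbranched. The index of $\Phi_E$ is $1$ at the stable member. It is thus $1$ at every nondegenerate member with $C\neq0$, on both sides of any fold. This proves the first claim.

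For the transition point, define $T_0(g)$ by $\Psi=0$. Since $\partial_T\Psi=-E/T^2$, the Hessian of $T_0$ at the saddle is $T^2A/E$. The dimension $2J-1$ is odd, so the gradient of $T_0/\sin\Theta$ has degree $w\,{\rm sign}\,E$. ∎

The small black hole therefore has exactly one negative mode among all Polyakov loop fluctuations, and the HP point has charge $+1$. A transition in which a stable deconfined phase reconfines on heating has $E<0$ and charge $-1$.

### 2.3 Free ${\cal N}=4$ theory

At zero coupling (2.4) is exact [3,4]. With $x=e^{-\beta}$, the coefficients are $a_n=z_B(x^n)+(-1)^{n+1}z_F(x^n)$, where

$$z_B=\frac{6x+12x^2-2x^3}{(1-x)^3},\qquad z_F=\frac{16x^{3/2}}{(1-x)^3}.$$

In terms of $y=e^{-\beta/2}$ and $u=(-1)^{n+1}y^n$, this becomes

$$a_n=\frac{2u^2(3-u)}{(1-u)^3},\qquad 1-a_n=\frac{(1+u)(1-4u+u^2)}{(1-u)^3}. \tag{2.13}$$

The $a_n$ decay exponentially, so the action is regular. A mode is tachyonic when $u>2-\sqrt3$. This means that $n$ is odd and $T>nT_H$, with $T_H=1/\log(7+4\sqrt3)$.

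**Theorem 4.** *In free ${\cal N}=4$ SYM the following hold. In (a) and (b), $T/T_H$ is not an odd integer.*

*(a) $W_k=1$ if $k$ is odd and $T>kT_H$, and $W_k=0$ otherwise. No deconfined saddle has even $\ell$.*

*(b) Every deconfined saddle has at most $2m-2$ negative modes, where $m$ is the number of odd integers below $T/T_H$.*

*(c) For every $T>T_H$ there is exactly one saddle without negative modes, up to rotation. For $T_H<T<3T_H$ it is the only deconfined saddle.*

*(d) For $3T_H<T<5T_H$ there is exactly one deconfined $Z_3$-symmetric saddle. It is nondegenerate, has two negative modes, and has charge $+1$.*

*Proof.* Here $F(\rho)=B(\rho,\rho)$ for the quadratic form $B(\nu,\nu)=\sum_n(1-a_n)|\nu_n|^2/n$.

The potential (2.5) has zero mean, so a saddle obeys $2B(\rho,\rho)=\min v\le0$. Equality requires $v\equiv0$, and hence $\rho=0$ when no $a_n$ equals $1$. Since $B$ is positive on the even modes, no deconfined saddle is $Z_2$-symmetric. Together with Theorem 2 this gives (a).

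For a deconfined saddle, $B(\rho,\rho)<0$, while $B(\rho,\nu)=0$ for all $\nu\in{\cal T}$. Thus $\rho\notin{\cal T}$, and $B\le0$ on the span of $\rho$ and all the negative and zero modes. But $B$ is positive definite on a subspace of real codimension $2m$. Therefore

$${\rm ind}+\#\{\text{zero modes}\}\le2m-1. \tag{2.14}$$

Rotation supplies one zero mode, which proves (b).

For $T_H<T<3T_H$ we have $m=1$. By (2.14), every deconfined saddle is nondegenerate and stable, and by (2.10) there is exactly one. The confined phase is unstable. This proves (c) below $3T_H$. The range $T\ge3T_H$ is treated in Appendix B, where we also show that a saddle without negative modes has $|\rho_1|>0.4$.

For (d), note that $a_{3n}(T)=a_n(T/3)$. The map $\theta\to3\theta$ thus identifies the $Z_3$-symmetric sector with the full model at temperature $T/3$, with the action divided by $3$. By (c), this sector has one deconfined saddle, and it has $i_0=0$. Since $\rho_1=0$, the saddle has negative modes, and these come in pairs. With $m=2$, (2.14) leaves exactly two negative modes and one zero mode. ∎

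By (2.10), the bound in (b) is attained at every temperature where the saddles are nondegenerate.

## 3 Black holes and the full matrix dual at non-zero chemical potential

### 3.1 Grand canonical ensemble

#### Bulk

For the Reissner-Nordström-AdS$_5$ black hole at fixed potential $\mu<\sqrt3/2$ [26,13],

$$f=E-4\pi r_+^3T,\qquad E=M-\mu Q=3r_+^2\big(1-\tfrac43\mu^2\big)+3r_+^4 .$$

The function $E$ is positive and increases with $r_+$, so it labels the whole branch. The charges are those of section 2.1.

#### Boundary

The chemical potential is one more parameter of $S$, and Theorems 1–3 apply with $\beta$-derivatives taken at fixed $\mu$. Any model that reproduces this branch, with a nondegenerate stable large black hole, gives $-1$, $+1$ and $+1$ for the small black hole, the large black hole and the HP point, wherever these are nondegenerate.

The topological class changes only across the curves $a_k(T,\mu)=1$. It can therefore be read off from the spectrum of the confined phase without solving for any deconfined saddle.

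### 3.2 Canonical ensemble

#### Bulk

At fixed charge $q$,

$$f=3\big(r_+^2+q^2r_+^{-2}+r_+^4\big)-4\pi r_+^3T .$$

The small, intermediate and large black holes carry $+1$, $-1$ and $+1$. The charge of the van der Waals point is computed from the temperature along the spinodal curve, $T=2(1+3r_+^2)/(5\pi r_+)$. This has a minimum at the critical point, so the charge is $+1$ [13].

#### Boundary

Following [6], we describe the sector of charge $q>0$ by

$$F_q=F-2q\log|\rho_1|, \tag{3.1}$$

but now with an arbitrary regular $S$. All saddles have $\rho_1\neq0$, and so $\ell=1$.

**Theorem 5.** *If the saddles of (3.1) are nondegenerate, then*

$$\sum t^{\rm ind}=1+(1+t)R(t),$$

*where $R$ is a polynomial with non-negative integer coefficients. Hence $\sum w=+1$, whatever the values of the $a_n$. Theorem 3 also holds for (3.1).*

*Proof.* We fix the centre symmetry by using

$$\tilde F_q=F-2q\log{\rm Re}\,\rho_1\qquad\text{on}\qquad{\rm Re}\,\rho_1>0 .$$

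Both $F$ and the set of measures are rotation invariant, so stationarity under rotations forces ${\rm Im}\,\rho_1=0$ at a saddle of $\tilde F_q$. (Take $\xi=1$ in (A.1).) The saddles of $\tilde F_q$ are thus those of $F_q$, with one point on each orbit.

At such a point,

$$D^2\tilde F_q(\nu,\nu)=D^2F_q(\nu,\nu)+2q\,({\rm Im}\,\nu_1)^2/\rho_1^2 .$$

Decompose ${\cal T}=\mathbb R p'\oplus\{{\rm Im}\,\nu_1=0\}$. The extra term makes the zero mode $p'$ positive and leaves the second summand unchanged. The number of negative modes is therefore the same.

The logarithmic term is convex and keeps the minimiser in (2.6) away from ${\rm Re}\,\rho_1=0$, locally uniformly in $g$. Appendix A then applies to $\tilde F_q$. It gives a $C^2$ function on $\mathbb R^{2J}$ that tends to $+\infty$ and has nondegenerate critical points. The ordinary Morse inequalities on $\mathbb R^{2J}$ give the stated identity, and $t=-1$ gives the total.

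The proof of Theorem 3 goes through without taking a quotient. For the transition point we use the $(2J-1)$-dimensional slice transverse to the direction lifted above. ∎

The van der Waals point needs no separate computation. The spinodal curve is determined by the equation of state $T(E,q)$. The winding number is $+1$ at an isolated minimum of $T$ along this curve and $-1$ at an isolated maximum, in any coordinate. Every model that reproduces the equation of state therefore gives the bulk value.

## 4 Conclusions

We have classified the saddles of the large $N$ Polyakov loop model by their topological charges, without truncating the action. The agreement found numerically in [13] holds for every regular model that reproduces an unbranched family of black holes containing a stable phase. The full model also has one invariant $W_k$ for each winding number, fixed entirely by the confined phase. The Schwarzschild-AdS total of zero corresponds to the class with no tachyonic winding mode. Free ${\cal N}=4$ SYM leaves this class at $T_H$ and enters a new one at every odd multiple of $T_H$.

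Some questions remain open. We have considered real saddles only, and have not derived regularity of the SYM action at finite coupling. In the free theory above $3T_H$ we know the invariants and the stable phase, but not the full list of unstable saddles.

It would also be interesting to find the bulk meaning of $W_k$ for $k\ge2$. The rescaling used in Theorem 4(d) suggests $Z_k$ quotients of black holes at temperature $T/k$, but we have not established this.

## Appendices

## A Construction of the boundary off-shell free energy

Let $H$ be the Hilbert space of real zero-mean distributions with $\|\nu\|<\infty$. This is the zero-mean part of the Sobolev space $H^{-1/2}$, and it embeds compactly in the space with norm $|\cdot|_\eta$. We identify $\omega$ with $\rho=\omega-d\theta/2\pi$. The probability measures of finite norm then form a closed convex set ${\cal C}\subset H$.

### A.1 Eigenvalue density

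We use the standard loop equation; see [27] for the real line. Suppose that $\omega$ minimises $\|\rho\|^2-\int h\,d\omega$ on ${\cal C}$, with $h$ real analytic. A saddle does so for its own $h$, because this functional is convex and has the same first variation as $F$. By regularity, $h$ is analytic in a strip and depends continuously on $\rho$.

Stationarity under $\theta\to\theta+\epsilon\xi(\theta)$ gives

$$-\frac12\iint\cot\frac{\theta-\varphi}{2}\,\big(\xi(\theta)-\xi(\varphi)\big)\,d\omega\,d\omega=\int h'\xi\,d\omega. \tag{A.1}$$

Take $\xi=(e^{i\theta}+z)/(e^{i\theta}-z)$ with $|z|<1$, and put $\Gamma(z)=\int\xi\,d\omega$. The left side equals $\frac i2(\Gamma^2-1)$. After continuing $h'$ to an annulus, we obtain $(\Gamma+ih')^2=Y$, where $Y$ is analytic across the unit circle. On the circle,

$$Y(\varphi)=1-h'(\varphi)^2-2\int\big(h'(\theta)-h'(\varphi)\big)\cot\frac{\theta-\varphi}{2}\,d\omega(\theta), \tag{A.2}$$

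which is real.

It follows that ${\rm Re}\,\Gamma$, the Poisson integral of $\omega$, is bounded. Its boundary value gives the density

$$2\pi p=\sqrt{\max(Y,0)} .$$

The function $Y$ is analytic and not identically zero, so it has finitely many zeros and there are finitely many cuts. Also $p'\in L^{3/2}\subset H^{-1/2}$. Finally, $Y$ varies continuously in the uniform norm with $h$ and $\omega$.

Call $\chi$ a *test function* if it is smooth, has zero mean and has compact support in $\{Y>0\}$. Both $\pm\epsilon\chi$ are allowed variations, so the first variation vanishes on $\chi$. We need two facts about ${\cal T}$.

First, every element of $H$ supported in $\{Y\ge0\}$ lies in ${\cal T}$. This is because no non-zero element of $H^{-1/2}$ is supported at a single point.

Second, test functions are dense in ${\cal T}$. Given $\nu\in{\cal T}$, contract its part on each cut slightly towards the midpoint and mollify. (For an ungapped density, only mollify.) Then approximate the result in $L^2$ by functions that vanish near the zeros of $Y$, and correct the mean with a small multiple of a fixed bump.

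Rotations of a saddle are saddles. Differentiating their first variation on a test function, and using density, shows that $p'$ is a zero mode.

### A.2 Critical points

The moment sequences of probability measures form a compact set in the norm $|\cdot|_\eta$. On this set, $|D^2S(\nu,\nu)|\le c_0|\nu|_\eta^2$ for some constant $c_0$, uniformly for parameters in a compact range.

Choose $J$ such that $c_0\eta^{2n}\le1/n$ for all $n>J$, and take $\Lambda\ge c_0/2$ with $\Lambda>0$. Let $\Pi\rho=(\rho_1,\dots,\rho_J)$. Let $\zeta$ denote $g$ together with the parameters, and put

$$G_\zeta(\rho)=F(\rho)+\Lambda|\Pi\rho-g|^2 .$$

Comparing coefficients mode by mode gives

$$D^2G_\zeta(\nu,\nu)\ge\|\nu\|^2. \tag{A.3}$$

So $G_\zeta$ has a unique minimiser $\rho(\zeta)\in{\cal C}$.

For two minimisers $\rho=\rho(\zeta)$ and $\tilde\rho=\rho(\tilde\zeta)$, their variational inequalities and (A.3) give

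$$\|\rho-\tilde\rho\|^2\le\big(DG_{\tilde\zeta}(\tilde\rho)-DG_\zeta(\tilde\rho)\big)(\rho-\tilde\rho).$$

Hence $\rho(\zeta)$ is locally Lipschitz in $H$. It follows that $\Psi$ is $C^1$, with

$$\nabla_g\Psi=2\Lambda\big(g-\Pi\rho(\zeta)\big).$$

At a critical point $g=\Pi\rho$, so $DG_\zeta=DF$ and $\rho$ is a saddle. Conversely, a saddle $\rho$ satisfies the variational inequality of the convex function $G_\zeta$ with $g=\Pi\rho$, and so minimises it. This correspondence commutes with rotations and preserves the action. Since $F$ is bounded below and $|\rho_n|\le1$, $\Psi$ tends to $+\infty$ at infinity.

### A.3 Second derivatives

The argument is in the spirit of the differentiability theory of variational inequalities [28]. Section A.1 applies to each $\rho(\zeta)$, because the extra term in $G_\zeta$ adds a trigonometric polynomial to $h$.

Take any $\zeta_j,\tilde\zeta_j\to\zeta$. Put $t_j=|\zeta_j-\tilde\zeta_j|>0$, and suppose that $(\zeta_j-\tilde\zeta_j)/t_j\to\gamma$. The difference quotients

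$$\nu_j=\frac{\rho(\zeta_j)-\rho(\tilde\zeta_j)}{t_j}$$

are bounded in $H$. A subsequence converges to some $\nu$, weakly in $H$ and strongly in $|\cdot|_\eta$.

By uniform convergence of $Y$, the supports eventually avoid each compact subset of $\{Y<0\}$. Hence $\nu\in{\cal T}$.

For the same reason, a test function $\chi$ at $\zeta$ is eventually a test function at both $\zeta_j$ and $\tilde\zeta_j$. Subtract the two vanishing first variations, divide by $t_j$ and pass to the limit:

$$D^2G_\zeta(\nu,\chi)+\partial_\gamma DG_\zeta(\chi)=0. \tag{A.4}$$

By density, this holds for all $\chi\in{\cal T}$. By (A.3), it determines $\nu$ uniquely and linearly in $\gamma$.

Thus $\rho(\zeta)$ is strictly differentiable at every point in the norm $|\cdot|_\eta$, and is therefore $C^1$. Since $\partial_\zeta\Psi=\partial_\zeta G_\zeta$ at the minimiser, $\Psi$ is $C^2$.

For variations $\gamma$ of $g$, equation (A.4) gives

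$$D^2\Psi(\gamma,\gamma)=\min_{\nu\in{\cal T}}\Big[D^2F(\nu,\nu)+2\Lambda|\Pi\nu-\gamma|^2\Big].$$

Regard the bracket as a quadratic form on ${\cal T}\oplus\mathbb C^J$. Both diagonal blocks are positive definite. Completing the square in $\nu$ leaves $D^2\Psi$, while completing it in $\gamma$ leaves $D^2F|_{\cal T}$. Both operations commute with the stabiliser. The two Hessians therefore have equivalent negative and null spaces, which completes the proof of Theorem 1.

### A.4 Finite $N$

The charges do not depend on taking $N$ strictly infinite. Define

$$\Psi_N(g)=-\frac1{N^2}\log\int dU\,e^{N^2\left(S-\Lambda|\Pi\rho-g|^2\right)} .$$

The integral of $e^{-N^2\Psi_N}$ over $g$ is exactly $Z$ times a Gaussian normalisation.

Under Haar measure, the eigenvalue distribution obeys a large deviation principle at speed $N^2$ with rate function $\|\rho\|^2$ [29]. Varadhan's lemma then gives $\Psi_N\to\Psi$ pointwise. The functions $\Lambda|g|^2-\Psi_N$ are convex and their limit is $C^1$, so the gradients converge locally uniformly. Around each nondegenerate saddle, the degree of $\nabla\Psi_N$ on a transverse slice in $V_\ell$ therefore equals $w$ for all sufficiently large $N$.

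## B The stable phase of the free theory for $T\ge3T_H$

The global minimum of $F$ is a saddle without negative modes. We show that it is the only one. In this range $y\ge(2-\sqrt3)^{1/3}>0.64$, and so $a_1>41$.

**Higher couplings.** For odd $n$, put $c=y^{(n-1)/2}\le1$. The inequality $(1-y^n)/(1-y)\ge nc$ and (2.13) give

$$\frac{a_n}{a_1}\le\frac1{n^3}\,\frac{3c-c^3y}{3-y}\le\frac1{n^3}.$$

For even $n$ we have $a_n\le6y^{2n}/(1+y^n)^2\le\frac32y^n$. Hence

$$\sum_{n\ {\rm even}}\frac{na_n}{a_1}\le\frac{3(1-y)}{2(1+y)^2(3-y)}<0.086 .$$

The sums of $n^{-2}$ and $n^{-3}$ over odd $n\ge3$ are less than $0.234$ and $0.052$. Altogether,

$$\kappa:=\sum_{n\ge2}\frac{na_n}{a_1}<0.32,\qquad \sum_{n\ge2}\frac{a_n}{a_1}<0.1. \tag{B.1}$$

**Stability forces a large first loop.** The distributions $\nu^c=(p\cos\theta)'$ and $\nu^s=(p\sin\theta)'$ belong to ${\cal T}$, and $B(p',p')=0$. Put $b_n=na_n$, with $b_0=0$ and $\rho_0=1$. If there is no negative mode, then

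$$\begin{aligned}
0&\le2\big[B(\nu^c,\nu^c)+B(\nu^s,\nu^s)-B(p',p')\big]\\
&=\sum_{n\ge1}(n-b_n)\big(|\rho_{n+1}|^2+|\rho_{n-1}|^2-2|\rho_n|^2\big)\\
&=1-a_1+\sum_{n\ge1}(2b_n-b_{n-1}-b_{n+1})|\rho_n|^2\\
&\le1-a_1+2a_1|\rho_1|^2+2\kappa a_1 .
\end{aligned}$$

The rearrangement is valid because $p'\in H$ gives $\sum n|\rho_n|^2<\infty$. Thus $|\rho_1|^2\ge\frac12-\kappa-\frac1{2a_1}>0.16$. We rotate the saddle so that $\rho_1>0.4$.

**The support is short.** By (B.1), the potential $h=2\sum_n(a_n/n)\,{\rm Re}(\bar\rho_ne^{in\theta})$ has the form

$$h=2a_1\big(\rho_1\cos\theta+\delta(\theta)\big),\qquad |\delta|<0.05,\quad|\delta'|<0.1,\quad|\delta''|<0.32 .$$

On the support $Y\ge0$. Since $|\theta\cot(\theta/2)|\le2$ for $|\theta|\le\pi$, equation (A.2) gives $h'^2\le1+4\sup|h''|$ there. This implies

$$|\sin\theta|\le\frac1{\rho_1}\left[0.1+\sqrt{\frac1{4a_1^2}+\frac{2(\rho_1+0.32)}{a_1}}\right]. \tag{B.2}$$

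The right side decreases with $\rho_1$ and with $a_1$. At $\rho_1=0.4$ and $a_1=41$ it is less than $0.72$, so $|\cos\theta|>0.69$ on the support.

Next, $v\le0$ on the support, and the first term of (2.5) is at least $-2\log2$. Hence $h\ge-2\log2$ there, which gives $\rho_1\cos\theta>-0.07$. This excludes the arc around $\theta=\pi$.

Therefore $\cos\theta>0.69$ on the support, and so $\rho_1>0.69$. Using (B.2) again gives $|\sin\theta|<0.47$. The support thus lies in $(-\pi/6,\pi/6)$.

**Uniqueness.** We use displacement convexity [30]. Write $F=\iint{\cal K}(\theta-\varphi)\,d\omega\,d\omega$, with

$${\cal K}(\theta)=-\log|2\sin(\theta/2)|-\sum_n\frac{a_n}{n}\cos n\theta .$$

For $0<|\theta|\le\pi/3$,

$${\cal K}''=\tfrac14\csc^2(\theta/2)+\sum_nna_n\cos n\theta\ge a_1\big(\tfrac12-\kappa\big)>0 .$$

Let $\omega$ and $\tilde\omega$ be two saddles without negative modes, both rotated as above. Let $X$ be the increasing map that carries $\omega$ to $\tilde\omega$. Let $\omega_t$ be the image of $\omega$ under $\theta\to(1-t)\theta+tX(\theta)$, for $0\le t\le1$.

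Differences of eigenvalues keep their sign along this path and stay below $\pi/3$ in size. So $F(\omega_t)$ is convex in $t$, and strictly convex unless $X$ is a translation.

The saddle inequality gives

$$F(\omega_t)-F(\omega)\ge-S(\omega_t-\omega)\ge-{\rm const}\cdot t^2,$$

because the $n$-th moment changes by at most $\pi nt/3$. The slope of $F(\omega_t)$ at $t=0$ is therefore non-negative. Unless $X$ is a translation, it follows that $F(\tilde\omega)>F(\omega)$. Exchanging the two saddles gives the opposite inequality. Hence they differ by a rotation, which completes the proof of Theorem 4.

## References

[1] S. W. Hawking and D. N. Page, Commun. Math. Phys. 87 (1983) 577.

[2] E. Witten, hep-th/9803131.

[3] B. Sundborg, hep-th/9908001.

[4] O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, hep-th/0310285.

[5] L. Álvarez-Gaumé, C. Gómez, H. Liu and S. R. Wadia, hep-th/0502227.

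[6] P. Basu and S. R. Wadia, hep-th/0506203.

[7] S.-W. Wei and Y.-X. Liu, arXiv:2112.01706.

[8] S.-W. Wei, Y.-X. Liu and R. B. Mann, arXiv:2208.01932.

[9] P. K. Yerra, C. Bhamidipati and S. Mukherji, arXiv:2208.06388.

[10] S.-W. Wei, Y.-X. Liu and R. B. Mann, arXiv:2409.09333; D. Wu, W. Liu, S.-Q. Wu and R. B. Mann, arXiv:2411.10102.

[11] D. Wu, arXiv:2607.07364.

[12] S.-W. Wei and Y.-X. Liu, arXiv:2605.00037.

[13] P. K. Yerra, C. Bhamidipati and S. Mukherji, *Topology of critical points in boundary matrix duals*, arXiv:2304.14988.

[14] P. K. Yerra, C. Bhamidipati and S. Mukherji, arXiv:2312.10784.

[15] M. Zhang and J. Jiang, arXiv:2303.17515.

[16] N. R. F. Braga and W. S. Cunha, arXiv:2605.00203.

[17] H. Liu, hep-th/0408001; L. Álvarez-Gaumé, P. Basu, M. Mariño and S. R. Wadia, hep-th/0605041.

[18] J.-J. Moreau, Bull. Soc. Math. France 93 (1965) 273.

[19] M. F. Atiyah and R. Bott, Phil. Trans. R. Soc. Lond. A 308 (1983) 523, section 1.

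[20] S. Rybicki, Nonlinear Anal. 23 (1994) 83; K. Gęba, in *Topological Nonlinear Analysis II*, Birkhäuser (1997).

[21] L. Michel, Rev. Mod. Phys. 52 (1980) 617.

[22] T. Azuma, T. Morita and S. Takeuchi, arXiv:1207.3323.

[23] A. G. Wasserman, Topology 8 (1969) 127.

[24] J. Katz, Mon. Not. R. Astron. Soc. 183 (1978) 765; R. Sorkin, Astrophys. J. 249 (1981) 254.

[25] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser (1993), chapter I.

[26] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, hep-th/9902170.

[27] P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, J. Approx. Theory 95 (1998) 388.

[28] F. Mignot, J. Funct. Anal. 22 (1976) 130.

[29] F. Hiai and D. Petz, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000) 71.

[30] R. J. McCann, Adv. Math. 128 (1997) 153.
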